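\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rH}{{\rm H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uz}{\underline{z}}
\newcommand{\li}{\ell i}
\newcommand{\res}{\operatorname{res}}
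\newcommand{\ord}{\operatorname{ord}}

\title[Infinitesimal polylogarithms on varieties]{Infinitesimal polylogarithms on varieties over truncated polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $0$ and $k_m:=k[t]/(t^m)$. For a smooth projective curve $C/k_m$, \"Unver constructed regulators $\rho_{m,r}$ on the third cohomology of a Bloch complex of weight $3$. We extend them to smooth projective varieties of every dimension and to all weights, and show that they are jointly surjective. We also prove that, on every smooth quasi-projective $k_m$-scheme, the infinitesimal part of the Bloch complex of weight $3$ computes relative $K$-theory in all degrees. In higher weight we prove this in the top two degrees. As a consequence we determine exactly when \"Unver's regulators are a complete set of invariants. This is always the case over a number field.
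\end{abstract}

\maketitle

\section{Introduction}

If $X/\mathbb{C}$ is smooth and projective of dimension $d$, there are push-forward maps
$$\rH^{2d+i}_{\mathcal M}(X,\Q(d+w))\to \rH^{i}_{\mathcal M}(\mathbb{C},\Q(w)).$$
Goncharov approached the associated regulators by attaching explicit differential forms to the terms of his polylogarithmic complexes \cite{G1,G2}. The case $(d,w,i)=(1,2,1)$ leads to the Chow dilogarithm \cite{G3}.

The infinitesimal analog of this case is due to \"Unver, for $m=2$ in \cite{U3} and for all $m\ge2$ in \cite{U}. It builds on the additive dilogarithm \cite{BE,U1}. Let $C/k_m$ be a smooth projective curve, and let $\cP$ be a choice of smooth liftings of its closed points. The main theorem of \cite{U} provides regulators
$$\rho_{m,r}:\rH^3_B(C,\Q(3))\to k,\qquad m<r<2m,$$
on a candidate for motivic cohomology which is defined using $\cP$. Three questions remain. Are there such regulators for other $(d,w,i)$? Is the candidate independent of $\cP$, and does it agree with $K$-theory? Do the regulators detect all of its infinitesimal part?

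Let $X/k_m$ be smooth of relative dimension $d$, with reduced scheme $\uX$. Let $D\subset X$ be a relative strict normal crossings divisor, which we omit from the notation if it is empty. In \S4 we extend the Bloch complex of \cite[\S7.1]{U} to a complex of sheaves $\Gamma_B(X,D,n)$ of any weight $n\geq 1$. Its cohomology is denoted by $\rH^q_B(X,D,\Q(n))$. The infinitesimal part $\rH^q_B(X,D,\Q(n))^\circ$ is the cohomology of the kernel of reduction modulo $t$. For a curve, letting $D$ run over the finite subsets of $\cP$ recovers the setting of \cite{U}. We keep the term $B_3$ of the complex, which matters for injectivity; see Remark \ref{b3}.

\begin{main}\label{A}
Suppose that $X$ is projective. For $1\le i\le w$ and $(w-i)m<r<(w-i+1)m$ there is a canonical regulator
$$\rho_{m,r}:\rH^{2d+i}_B(X,D,\Q(d+w))\to\Omega^{i-1}_k$$
of $\star$-weight $r$. The sum of these maps sends the infinitesimal part onto $\bigoplus_r\Omega^{i-1}_k\simeq K_{2w-i}(k_m,(t))^{(w)}$. For $(d,w,i)=(1,2,1)$ they are the regulators of \cite{U}.
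\end{main}

\begin{main}\label{B}
{\rm (i)} If $X$ is quasi-projective, there are canonical maps
$$\rH^q_B(X,\Q(n))^\circ\to K_{2n-q}(X,\uX)^{(n)}.$$
They are isomorphisms for all $q$ if $n\le3$, and for $q\ge n+d-1$ in every weight.

{\rm (ii)} For a smooth projective curve $C/k_m$ and $n\ge2$, we have $\rH^n_B(C,D,\Q(n))^\circ\simeq K_n(C,\uC)^{(n)}$ for every $D$. In particular this group does not depend on $\cP$.

{\rm (iii)} If moreover $\uC$ is geometrically connected of genus $g$, then
$$(\rho_{m,r})_{m<r<2m}:\rH^3_B(C,D,\Q(3))^\circ\to k^{\oplus(m-1)}$$
is an isomorphism if and only if either $k$ is algebraic over $\Q$, or $g=0$ and $k$ has transcendence degree $1$.
\end{main}

Theorem \ref{B} rests on the following local result. For $n=3$ it is stated as an expectation in \cite[\S4.2]{U}, where surjectivity is proved.

\begin{main}\label{C}
For a regular local $\Q$-algebra $R$ and all $m,n\ge2$, the regulators give an isomorphism
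$$\rH^{n-1}(R[t]/(t^m),\Q(n))^\circ\xrightarrow{\ \sim\ }\bigoplus_{m<r<2m}\Omega^{n-2}_R,$$
where the left side is the infinitesimal cohomology of the Bloch complex of weight $n$.
\end{main}

The analog of Theorem \ref{C} for fields is due to Bolbachan \cite{Bol}, and Kupers, Rudenko and Sierra gave another proof in weight $3$ \cite{KRS}. We use neither result. The part of $\star$-weight $1$ is close to the infinitesimal complexes of Cathelineau \cite{Ca1,Ca3}, and the elements $e(x)$ of \S3 come from his work. Additive polylogarithms of higher weight were constructed for $m=2$ in \cite{U2}, and weight $2$ regulators for square-zero thickenings in \cite{U4}. For $n\ge4$ we do not obtain the comparison with $K$-theory in all degrees. Our map is surjective on all cohomology sheaves, but we do not know whether it is injective in the degrees $2,\dots,n-2$.

Our construction differs from that of \cite{U} in the following way. There one lifts the curve and the functions locally, and corrects for the choices by residues. We work instead on the space of all splittings of $\cO_X$, which is a bundle of affine spaces over $\uX$. On this space every function has a canonical lifting to $k[[t]]$, obtained by truncating its logarithm as in \"Unver's formula for the additive dilogarithm. This gives an actual morphism from the Bloch complex to a de Rham complex, and the regulator is its composition with the trace.

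In \S2 we define the differential forms attached to polylogarithms. In \S3 we prove Theorem \ref{C}. In \S4 we construct the complexes and map them to forms on jets. Theorem \ref{A} is proved in \S5 and Theorem \ref{B} in \S6.

{\bf Convention.} All abelian groups are tensored with $\Q$. Tensor products, exterior powers and differentials are over $\Q$ unless a base is shown. We put $R_m:=R[t]/(t^m)$, $R_\infty:=R[[t]]$ and $A^\flat:=\{x\in A\mid x(1-x)\in A^\times\}$. A superscript $\circ$ denotes the kernel of reduction modulo $t$. The $\star$-weight is the weight for the action $t\mapsto\nu t$.

\section{Additive polylogarithms of higher modulus}

\subsection{Forms over power series}
For a $\Q$-algebra $R$, let $\cA(R)$ be the $t$-adically completed de Rham complex of $R_\infty$. We write its elements as
$$\eta=\sum_{r\ge0}t^r\,t_r(\eta)+\sum_{r\ge1}t^{r-1}dt\wedge\lambda_r(\eta),\qquad t_r(\eta),\lambda_r(\eta)\in\Omega^\bullet_R.$$
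The terms of index $r$ have $\star$-weight $r$, and
\begin{equation}\label{dl}
\lambda_r(d\eta)=r\,t_r(\eta)-d\lambda_r(\eta).
\end{equation}
Hence $\cA(R)^\circ$ is contractible, and a closed form in it is determined by the $\lambda_r$. Let $F^n(R)$ be the $n$-th power of the ideal $(t^m,dt,\Omega^1_R)$. In degree $i\le n$ it equals $t^{(n-i)m}\cA^i(R)$.

\begin{lemma}\label{F}
The cohomology of $F^n(R)^\circ$ lies in the degrees $1\le i\le n$, where the $\lambda_r$ identify it with $\bigoplus_{(n-i)m<r<(n-i+1)m}\Omega^{i-1}_R$.
\end{lemma}

\begin{proof}
By \eqref{dl}, the part of $\star$-weight $r>0$ is the cone of the inclusion $\Omega_R^{\ge n-r/m}\to\Omega_R^{>n-1-r/m}$, shifted by one. The cokernel of this inclusion is $\Omega^{i-1}_R$ if $(n-i)m<r<(n-i+1)m$ for some $i\geq 1$, and is $0$ otherwise.
\end{proof}

\subsection{The forms $\psi_j$}
A unit of $R_m$ is uniquely of the form $a=a(0)\exp(\sum_{0<l<m}\ell_l(a)t^l)$. The same expression defines $\tilde a\in R_\infty^\times$, which we call the \emph{truncated lifting} of $a$. The map $a\mapsto\tilde a$ is a homomorphism. Put $\theta(a):=d\log\tilde a$, and extend $\theta$ multiplicatively to $\Lambda^\bullet R_m^\times$.

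\begin{definition}
For $x\in R_m^\flat$ let $h_1(x):=\log\big(\widetilde{(1-x)}/(1-\tilde x)\big)\in t^mR_\infty$. For $j\ge2$ let
$$h_j(x):=-\sum_{r\ge jm}\lambda_r\big(h_{j-1}(x)\theta(x)\big)\frac{t^r}{r},\qquad \psi_j(x):=dh_j(x)+h_{j-1}(x)\theta(x).$$
The \emph{additive polylogarithms} are $\li^{(j)}_{m,r}:=-\lambda_r\circ\psi_j$, for $(j-1)m<r<jm$.
\end{definition}

By construction $\lambda_r\circ\psi_j=0$ for all other $r$. Since $d\log(1-\tilde x)\wedge\theta(x)=0$, we have
\begin{equation}\label{dpsi}
d\psi_2(x)=\theta(1-x)\wedge\theta(x),\qquad d\psi_j(x)=\psi_{j-1}(x)\wedge\theta(x)\quad(j\ge3).
\end{equation}
The series $-h_1(x)$ is the part of degree $\ge m$ of $\log\frac{1-\tilde x}{1-x(0)}$. Therefore $\li^{(2)}_{m,r}$ is the additive dilogarithm $\li_{m,r}$ of \cite[\S2]{U}.

For $p\ge1$ consider the rational function $c_p(s):=(s\frac{d}{ds})^p\log(1-s)=-\sum_{l\ge1}l^{p-1}s^l$. For $s\in R^\flat$ and $u\in R$, induction gives $h_j(se^{ut})=(-1)^j\sum_{l\ge jm}c_{l-j+1}(s)(ut)^l/l!$. Hence
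\begin{equation}\label{value}
\li^{(j)}_{m,r}(se^{ut})=(-1)^j\,c_{r-j+1}(s)\,\frac{u^r}{(r-1)!}.
\end{equation}

\begin{lemma}\label{span}
If $R$ is local and $p\ge1$, then each of the sets $c_p(R^\flat)$ and $\{u^p\mid u\in R^\times\}$ spans $R$ over $\Q$.
\end{lemma}

\begin{proof}
The map $c_1(s)=s/(s-1)$ permutes $R^\flat$. Since $s\,c_1'=c_1-c_1^2$, the function $c_p$ is a polynomial of degree $p$ in $c_1$. If $f$ is a non-constant rational polynomial and $a\in R$, then the span of the $f(a+\nu)$, for $\nu$ in an infinite subset of $\Q$, contains all derivatives of $f$ at $a$. So it contains $a$.
\end{proof}

For a local ring $A$, the group $B_2(A)$ is $\Q[A^\flat]$ modulo the five-term relations
\begin{equation}\label{five}
[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big],\qquad x-y\in A^\times,
\end{equation}
and $\delta[x]:=(1-x)\wedge x$. For local $\Q$-algebras we have the usual identity $[x]+[1-x]=0$. We use the following results from \cite{U1} and \cite[\S\S2--3]{U}.

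\begin{theorem}\label{known}
Let $R$ be a regular local $\Q$-algebra.

{\rm (i)} The $\li_{m,r}$, $m<r<2m$, factor through $B_2(R_m)$. They map the kernel of $\delta$ on $B_2(R_m)^\circ$ isomorphically onto $R^{\oplus(m-1)}$.

{\rm (ii)} The maps $\lambda_r\circ\theta$ give an isomorphism $K^M_n(R_m)^\circ\simeq\bigoplus_{0<r<m}\Omega^{n-1}_R$.
\end{theorem}

In particular, an element of $B_2(R_m)$ is determined by its reduction, its image under $\delta$ and its additive dilogarithms. Also $\psi_2$ factors through $B_2(R_m)$, since it sends \eqref{five} to a closed form killed by all $\lambda_r$.

\section{Infinitesimal cohomology of local rings in degree $n-1$}

In this section $R$ is a regular local $\Q$-algebra. Let $M(R_m)$ be the quotient of the right $\Lambda^\bullet R_m^\times$-module $B_2(R_m)\otimes\Lambda^\bullet R_m^\times$ by the submodule generated by the $[x]\otimes x$. Let $M_n(R_m)$ be the image of $B_2(R_m)\otimes\Lambda^{n-2}R_m^\times$ in it. By definition,
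$$\rH^{n-1}(R_m,\Q(n))=\ker\big(\delta:M_n(R_m)\to\Lambda^nR_m^\times\big).$$
Put $\omega([x]\otimes g):=\psi_2(x)\wedge\theta(g)$. The form $\psi_2(x)\wedge\theta(x)=dh_2(x)\wedge\theta(x)$ only has $\star$-weights $\ge2m$. So we obtain maps
$$L_{m,r}:=-\lambda_r\circ\omega:M_n(R_m)\to\Omega^{n-2}_R,\qquad m<r<2m.$$
For $\xi\in B_2(R_m)^\circ$ with $\delta\xi=0$ and $g\in\Lambda^{n-2}R^\times$, we have
\begin{equation}\label{prod}
L_{m,r}(\xi\otimes g)=\li_{m,r}(\xi)\,d\log g.
\end{equation}
By Theorem \ref{known}(i), $\bigoplus_rL_{m,r}$ maps the span of these cocycles onto $\bigoplus_r\Omega^{n-2}_R$. Theorem \ref{C} asserts that $\bigoplus_rL_{m,r}$ is injective on $\rH^{n-1}(R_m,\Q(n))^\circ$. It follows that these cocycles generate this group. For $n=3$ the maps of \cite[\S4.2]{U} also satisfy \eqref{prod}, so they agree with ours on it.

\subsection{Changing the modulus}
We argue by induction from $m$ to $m+1$. The case $m=1$ is trivial, as there is no infinitesimal part.

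\begin{lemma}\label{change}
Let $\gamma\in\rH^{n-1}(R_{m+1},\Q(n))$ have image $\bar\gamma$ in $M(R_m)$, and let $m<r<2m$. Then $L_{m,r}(\bar\gamma)$ equals $0$ if $r=m+1$, and $L_{m+1,r}(\gamma)$ otherwise.
\end{lemma}

\begin{proof}
We mark objects of modulus $m+1$ with a prime and compute modulo $\star$-weights $\ge2m$. Put $a(f):=\ell_m(f)t^m$. Then $h_1'(x)-h_1(x)\equiv a(1-x)-c_1(\tilde x)a(x)$. Since $c_1(\tilde x)\theta(x)=\theta(1-x)-dh_1(x)$, we get
$$\psi_2'(x)-\psi_2(x)\equiv a(1-x)\theta(x)-a(x)\theta(1-x).$$
The forms $\psi_2'(x)$ and $\theta(1-x)\wedge\theta(x)$ only have $\star$-weights $\ge m$. Hence $\omega'-\omega\equiv\kappa\circ\delta$, where
$$\kappa(f_1\wedge\dots\wedge f_n):=\sum_l(-1)^{l-1}a(f_l)\,\theta(f_1\wedge\dots\wedge\widehat{f_l}\wedge\dots\wedge f_n).$$
So $\omega'(\gamma)\equiv\omega(\bar\gamma)$. Finally $\lambda_{m+1}\circ\omega'=0$, as $\omega'$ is divisible by $t^{m+1}$.
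\end{proof}

For the rest of the section, fix $\gamma\in\rH^{n-1}(R_{m+1},\Q(n))^\circ$ killed by all $L_{m+1,r}$. By the lemma and the induction hypothesis, $\bar\gamma=0$. We have to show that $\gamma=0$.

Write $V:=R_m^\times$ and $V':=R_{m+1}^\times$ additively, with $ut^l$ standing for $\exp(ut^l)$. Then $V'=V\oplus J$ with $J:=Rt^m\simeq R$. Put $B':=B_2(R_{m+1})$ and $M':=M(R_{m+1})$. Let
$$N_1:=\ker(B'\to B_2(R_m)),\quad N_2:=N_1\cap\delta^{-1}(\Lambda^2J),\quad N_3:=N_1\cap\ker\delta,$$
and let $\langle N_p\rangle$ be the image of $N_p\otimes\Lambda^\bullet V'$ in $M'$.

Let $x\in R_{m+1}^\flat$ and $u\in R$. By Theorem \ref{known}(i), $[xe^{\nu ut^m}]\in B'$ is a polynomial in $\nu\in\Q$. We denote the coefficient of $\nu^p$ by $[x;u]_p$. Five-term relations lift from $R_m$ to $R_{m+1}$, so the $[x;u]_p$ with $p\ge1$ span $N_1$. With $c:=c_1(x(0))$ we have
\begin{equation}\label{dx}
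\delta[x;u]_1=cut^m\wedge x-ut^m\wedge(1-x),\qquad\delta[x;u]_2=cut^m\wedge ut^m,
\end{equation}
and $\delta[x;u]_p=0$ for $p\ge3$. The defining relations of $M'$ give
\begin{equation}\label{rel}
[x;u]_p\otimes x+[x;u]_{p-1}\otimes ut^m=0\qquad(p\ge1).
\end{equation}
The kernel of $M'\to M(R_m)$ is generated by $N_1$ and $B'\otimes J$. So \eqref{rel} with $p=1$ shows that $\gamma\in\langle N_1\rangle$.

\subsection{Reduction to the kernel of $\delta$}
Let $W:=R\otimes V$, a free $R$-module. For $x\in R_{m+1}^\flat$ with $a:=x(0)$, put
$$e(x):=a\otimes x+(1-a)\otimes(1-x)\in W.$$
Let $E$ be the $R$-span of the $e(x)$. By \eqref{dx}, the component of $\delta[x;u]_1$ in $J\otimes V=W$ is $-ue(x)/(1-a)$. This identifies $N_1/N_2$ with $E$.

The map $d\log$ identifies $W/E$ with $R\otimes_{R_m}\Omega^1_{R_m}$. Indeed, $f\mapsto f(0)\otimes f$ is additive modulo $E$ on pairs of units whose sum is a unit. It therefore extends to a derivation, which gives the inverse. So $W/E$ is $\Omega^1_R$ or $\Omega^1_R\oplus R\,dt$. It is flat, because $R$ is a filtered colimit of smooth $\Q$-algebras by Popescu's theorem.

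We have $e(1-x)=e(x)$ and $e(1/x)=-e(x)/a$. If $y\in R_{m+1}^\flat$, $b:=y(0)$ and $x-y$ is a unit, then expanding the definition gives
\begin{align}
(1-b)\,e\Big(\frac{1-x}{1-y}\Big)&=a\,e\Big(\frac yx\Big)+e(x)-e(y),\label{e1}\\
a(1-b)\,e\Big(\frac{1-x^{-1}}{1-y^{-1}}\Big)&=a\,e\Big(\frac yx\Big)+b\,e(x)-a\,e(y).\label{e2}
\end{align}
For $a\in R$ we put $\Delta a:=a\otimes1-1\otimes a\in R\otimes R$.

\begin{lemma}\label{one}
The image of $N_1\otimes J$ in $M'$ lies in $\langle N_2\rangle$.
\end{lemma}

\begin{proof}
By \eqref{rel} with $p=2$, it suffices to show that the elements $\frac{u}{1-x(0)}e(x)\otimes u$ span $E\otimes R$. Let $\phi$ be a $\Q$-linear form which kills them. Define linear forms on $R\otimes R$ by $\phi_x(u\otimes v):=\phi(ue(x)\otimes v)$. We regard the dual of $R\otimes R$ as an $R\otimes R$-module.

The hypothesis for $1-1/x$ says that $\phi_x$ is alternating. The hypothesis for $1-x$ says that $(a^{-1}\otimes1)\phi_x$ is alternating, where $a=x(0)$. Together they give
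\begin{equation}\label{kill}
\Delta a\cdot\phi_x=0.
\end{equation}
Take $y$ as above, and put $\phi':=\phi_{y/x}$ and $\phi'':=\phi_{(1-x)/(1-y)}$. We write $a,b$ for $a\otimes1,b\otimes1$. By \eqref{e1},
\begin{equation}\label{phi}
(1-b)\phi''=a\phi'+\phi_x-\phi_y.
\end{equation}
All four forms are alternating, so the same identity holds with $1\otimes a$ and $1\otimes b$. Subtracting, we get $\chi:=\Delta a\cdot\phi'=-\Delta b\cdot\phi''$. For $\phi'$ and $\phi''$, equation \eqref{kill} reads
$$a\,\Delta b\cdot\phi'=b\chi,\qquad(1-b)\,\Delta a\cdot\phi''=-(1-a)\chi.$$
Multiplying \eqref{phi} by $\Delta b$ now gives $\Delta b\cdot\phi_x=-\chi$, and multiplying it by $\Delta a$ gives $\Delta a\cdot\phi_y=\chi$. Hence
$$\Delta b\cdot\phi_x+\Delta a\cdot\phi_y=0.$$
If $x+y-1$ is also a unit, we may replace $y$ by $1-y$. This changes the sign of the first term only. So $\Delta b\cdot\phi_x=0$ for all $b$ outside finitely many residue classes. Since $\Delta(b+\nu)=\Delta b$ for $\nu\in\Q$, this holds for all $b\in R$. Thus $\phi_x$ is symmetric as well as alternating, and $\phi=0$.
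\end{proof}

\begin{lemma}
We have $\gamma\in\langle N_2\rangle$.
\end{lemma}

\begin{proof}
By Lemma \ref{one}, $\langle N_1\rangle/\langle N_2\rangle$ is a quotient of $E\otimes\Lambda^\bullet V=E\otimes_R\Lambda_R^\bullet W$. Since $\delta\gamma=0$, a representative of $\gamma$ lies in the kernel of $E\otimes_R\Lambda^{\bullet}_RW\to\Lambda^{\bullet+1}_RW$. This kernel is generated over $\Lambda^\bullet_RW$ by the symmetric tensors in $E\otimes_RE$. That is clear when $E$ is a direct summand. The general case follows by writing the flat module $W/E$ as a filtered colimit of free modules. So it suffices to show that the $R$-multiples of $e(x)\otimes e(y)+e(y)\otimes e(x)$ vanish in $\langle N_1\rangle/\langle N_2\rangle$.

Suppose that $\sum n_l[x_l]=0$ in $B'$. By \eqref{rel} with $p=1$, all $R$-multiples of
$$\sum n_l\,\frac{e(x_l)}{1-x_l(0)}\otimes x_l\in E\otimes V=E\otimes_RW$$
vanish in the quotient. For $[x]+[1-x]$ this tensor is $e(x)\otimes e(x)/(a(1-a))$. For the relation \eqref{five} we substitute \eqref{e1} and \eqref{e2}. The terms containing $e(y/x)$ cancel, and $a-b$ times the tensor is
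$$\frac{1-b}{1-a}\,e(x)\otimes e(x)+\frac{1-a}{1-b}\,e(y)\otimes e(y)-e(x)\otimes e(y)-e(y)\otimes e(x).$$
This proves the claim when $x-y$ is a unit. We can always arrange this by replacing $y$ with $1-y$ or $1/y$, which multiplies $e(y)$ by a unit.
\end{proof}

\begin{lemma}
We have $\gamma\in\langle N_3\rangle$.
\end{lemma}

\begin{proof}
By \eqref{dx} and Lemma \ref{span}, $\delta$ identifies $N_2/N_3$ with $\Lambda^2J$. So $\langle N_2\rangle/\langle N_3\rangle$ is a quotient of $\Lambda^2J\otimes\Lambda^\bullet V'$. By \eqref{rel} with $p=3$, the element $(vt^m\wedge ut^m)\otimes ut^m$ vanishes in it for $u\in R^\times$ and $v\in R$. Applying this to $u+\nu$ with $\nu\in\Q$, we see that it vanishes for all $u\in R$. The quotient of $\Lambda^2J\otimes\Lambda^\bullet V'$ by the submodule generated by these elements is $\Lambda^{\ge2}J\otimes\Lambda^\bullet V$, and $\delta$ is injective on it.
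\end{proof}

\subsection{Products with the kernel of $\delta$}
For $m+2\le r\le2m+1$ and $c\in R$, let $\zeta_r(c)\in B'$ be the element of $\star$-weight $r$ with $\delta\zeta_r(c)=0$ and $\li_{m+1,r}\zeta_r(c)=c$. Put $\zeta_r:=0$ for other $r$, and $Z^r:=\zeta_r(R)$. Lemma \ref{change} with $n=2$ gives $N_3\subseteq Z^{2m}\oplus Z^{2m+1}$. The group $\Lambda^2V'$ only has $\star$-weights $\le2m$, so the part of $B'$ of $\star$-weight $>2m$ is $Z^{2m+1}$.

For $p\ge m+2$ let $y_p(v,u):=\zeta_p(vu)$. Let $y_{m+1}(v,u)$ be the unique element of $B'$ of $\star$-weight $m+1$ with boundary $vt^m\wedge ut$, which exists by Theorem \ref{known}. The maps $y_p$ are biadditive. Let $s\in R^\flat$, $u\in R$ and $p\ge m+1$. Comparing boundaries and using \eqref{value}, we see that the coefficient of $\nu^p$ in $[se^{\nu ut}]$ is $y_p(c_{p-1}(s)u^{p-1},u)/(p-1)!$. The coefficient of $\nu^{p+1}$ in the relation $[se^{\nu ut}]\otimes se^{\nu ut}=0$ therefore gives
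\begin{equation}\label{S}
\zeta_{p+1}(c_p(s)u^{p+1})\otimes s=-p\,y_p(c_{p-1}(s)u^{p-1},u)\otimes ut\qquad\text{in }M'.
\end{equation}

\begin{lemma}\label{const}
$\langle N_3\rangle$ is contained in the image of $(Z^{2m}\oplus Z^{2m+1})\otimes\Lambda^\bullet R^\times$.
\end{lemma}

\begin{proof}
Let $p\in\{2m,2m+1\}$ with $p\ge m+2$. By \eqref{S} and Lemma \ref{span}, the image of $Z^p\otimes Rt$ lies in that of $Z^{p+1}\otimes R^\times$. In particular $Z^{2m+1}\otimes Rt$ maps to $0$.

For $2\le l\le m$ let $x:=s\exp(\nu ut+\mu vt^l)$, and take the coefficient of $\nu^p\mu$ in $[x]\otimes x=0$. It has the form
$$\tfrac1{(p-1)!}\,\zeta_p(c_{p-1}(s)u^p)\otimes vt^l+\xi\otimes ut+\xi'\otimes s=0,$$
where $\xi$ and $\xi'$ have $\star$-weights $p+l-1$ and $p+l$. So $\xi\in Z^{2m+1}$ and $\xi'=0$. Hence $Z^p\otimes Rt^l$ maps to $0$. We can now remove the factors which are not in $R^\times$ one at a time.
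\end{proof}

\begin{lemma}\label{der}
For $m+1\le p\le2m$, the map $R\otimes R^\times\to M'$, $c\otimes s\mapsto\zeta_{p+1}(c)\otimes s$, factors through $\Omega^1_R$.
\end{lemma}

\begin{proof}
For $u\in R^\times$, the automorphism $t\mapsto ut$ shows that the kernel is stable under multiplication by $u^{p+1}$. By Lemma \ref{span} the kernel is an $R$-submodule, so the image $G$ is an $R$-module. Put $\upsilon(s):=\zeta_{p+1}(1)\otimes s$ and $\partial v:=-p\,y_p(v,1)\otimes t$. By \eqref{S} and Lemma \ref{span}, $\partial$ maps $R$ to $G$, and
\begin{equation}\label{two}
\partial c_{p-1}(s)=c_p(s)\upsilon(s),\qquad u^{p+1}\partial v=-p\,y_p(vu^{p-1},u)\otimes ut.
\end{equation}
We must show that $\partial$ is a derivation with $\upsilon(s)=s^{-1}\partial s$. Extend $\partial$ to $\partial^\sharp:R\otimes R\to G$ by $a\otimes v\mapsto a\,\partial v$. Let $\mathfrak d$ be the ideal generated by the $\Delta a$.

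Put $u=1+\nu a$ in the second identity of \eqref{two}. It becomes a polynomial identity in $\nu$, and so it extends to $v\in R[[\nu]]$. Replacing $v\in R$ by $vu^{1-p}$, we find that
$$(1+\nu a)^{p+1}\,\partial\big(v(1+\nu a)^{1-p}\big)$$
has degree at most $2$ in $\nu$. Its coefficient of $\nu^3$ is $-\binom{1-p}{3}\partial^\sharp\big((\Delta a)^3(1\otimes v)\big)$, and $\binom{1-p}3\ne0$ since $p\ge2$. By polarization, $\partial^\sharp$ kills $\mathfrak d^3$.

For a unit $s$ let $\mathcal L(s):=\log(s^{-1}\otimes s)\in\mathfrak d/\mathfrak d^3$. Let $f:=c_{p-1}/c_p$ and $g:=c_{p+1}/c_p$. For $s$ outside finitely many residue classes, Taylor's formula and the first identity of \eqref{two} give
$$\upsilon(s)=f(s)\,\partial1+\partial^\sharp\mathcal L(s)+\tfrac12g(s)\,\partial^\sharp(\mathcal L(s)^2).$$
Both $\upsilon$ and $\mathcal L$ are homomorphisms. Comparing $s$ with $s^2$, we obtain
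$$\big(f(s^2)-2f(s)\big)\,\partial1+\big(2g(s^2)-g(s)\big)\,\partial^\sharp(\mathcal L(s)^2)=0.$$
The two coefficients are non-zero rational functions, because $f(0)=g(0)=1$. Taking $s\in\Q$ gives $\partial1=0$. Then $\partial^\sharp((\Delta s)^2)=0$ outside finitely many residue classes, and hence for all $s\in R$ by rational translation. So $\partial$ is a derivation. Finally $\upsilon(s)=s^{-1}\partial s$ outside finitely many residue classes, and such $s$ generate $R^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemmas \ref{const} and \ref{der}, $\gamma$ is the image of an element of $(Z^{2m}\oplus Z^{2m+1})\otimes_R\Omega^{n-2}_R$. By \eqref{prod}, the components of this element are the $L_{m+1,r}(\gamma)$. They vanish, so $\gamma=0$.
\end{proof}

\section{Construction of maps from the Bloch complex to forms on jets}

\subsection{Logarithmic jets}
Let $X$ and $D=\sum D_a$ be as in the introduction. Near each point there are \'etale coordinates $z_1,\dots,z_d$ over $k_m$ such that some of the $z_a$ cut out the components of $D$ and the others are units. Let $\cG$ be the sheaf of \emph{good} functions, which are locally products of a unit and of integral powers of the $z_a$. An underline denotes reduction modulo $t$.

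The Weil restriction of $X$ from $k_m$ to $k$ is affine over $\uX$, say equal to $\operatorname{Spec}\cT_0$. It comes with a universal map $\iota:\cO_X\to(\cT_0)_m$. Its sections correspond to the \emph{splittings} of $X$, that is, the $k_m$-isomorphisms $\cO_X\simeq(\cO_{\uX})_m$ lifting the identity. Inside the generic stalk of $\cT_0$, let $\cT$ be the sheaf of $\cO_{\uX}$-algebras generated by the $\ell_l(\iota f)$ for $f\in\cG$. Put $T:=\operatorname{Spec}\cT$. Since the coordinates are \'etale, locally
$$\cT=\cO_{\uX}[v_{a,l}\mid 1\le a\le d,\ 0<l<m],\qquad\iota(z_a)=\uz_a\exp\Big(\sum_lv_{a,l}t^l\Big),$$
with independent variables $v_{a,l}$, and $\iota(\cO_X)\subseteq\cT_m$. The section $v=0$ is the splitting for which the $z_a$ are constant.

Let $T_I$ be the restriction of $T$ to the reduction of the stratum $D_I:=\bigcap_{a\in I}D_a$. We give $D_I$ the divisor cut out by the remaining components. The map $\iota$ induces a projection from $T_I$ to the corresponding space for $D_I$, which forgets the normal variables. We pull forms back along it without comment.

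We regard all sheaves as sheaves on $\uX$. Let $\cA$ be the complex $\cA(\cT)$ with logarithmic poles along $\underline D$ allowed. We write $\theta(f)$ and $\psi_j(x)$ for $\theta(\iota f)$ and $\psi_j(\iota x)$. Define differential ideals of $\cA$ by
$$\mathfrak a:=(t^m,dt,\Omega^1_k),\qquad\cI:=\mathfrak a+(\theta(f)\mid f\in\cG).$$

\begin{lemma}\label{rank}
We have $\cI^{d+w}\subseteq\mathfrak a^w$.
\end{lemma}

\begin{proof}
The $d\log z_a$ generate $\Omega^1_{X/k_m}(\log D)$. Applying $\iota$, we see that $\cI$ is generated by $\mathfrak a$ and $\theta(z_1),\dots,\theta(z_d)$. Any product of $d+1$ of these one-forms vanishes.
\end{proof}

\begin{lemma}\label{poin}
Let $D=\emptyset$. Restriction to $v=0$ is a local quasi-isomorphism $(\cI^n)^\circ\to F^n(\cO_{\uX})^\circ$. Globally, for $1\le i\le n$, the sheaf $\cH^i((\cI^n)^\circ)$ has a decreasing filtration with one graded piece $\Omega^{i-1}_{\uX}$ for each $r$ with $(n-i)m<r<(n-i+1)m$.
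\end{lemma}

\begin{proof}
By \'etaleness, there is an automorphism of $\cT_\infty$ over $k[v][[t]]$ which is the identity modulo $t$ and sends $\uz_a$ to $\widetilde{\iota z_a}$. It induces the identity on $v=0$, and it carries the ideal $(t^m,dt,\Omega^1_{\uX})$ onto $\cI$. The Poincar\'e lemma in the variables $v$ gives the first claim.

These operations preserve the filtration by forms of $\star$-weight $\ge r$. The associated graded of $\cI^n$ is $(t^m,dt,\Omega^1_{\uX})^n$. The inclusion of $F^n(\cO_{\uX})$ in it is a quasi-isomorphism which does not depend on coordinates. Now apply Lemma \ref{F}.
\end{proof}

\begin{lemma}\label{reg}
If $x$ and $1-x$ are good, then $\psi_j(x)\in(\cI^j)^\circ$. If $x$ or $1-x$ has non-zero order along a component $z=0$ of $D$, then $\psi_j(x)\in\uz\cA$.
\end{lemma}

\begin{proof}
The coefficients of $h_1(x)$ are regular away from $\underline D$. As $T$ is smooth, it suffices to examine them at the generic point of $\uz=0$. If $x$ and $1-x$ have order $0$, they are regular there. If $\ord x>0$, then $\uz$ divides $\tilde x$, and hence it divides $h_1(x)$. If $\ord x<0$, use $h_1(x)=h_1(1/x)$.

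Suppose that $b:=\ord(1-x)>0$. Then $\uz^b$ divides all $\ell_l(\iota x)$. So both $1-\tilde x$ and $\widetilde{(1-x)}$ are unit multiples of $\uz^b$. Thus $h_1(x)$ is regular, and $\theta(x)\in\uz\cA$.

It follows that $h_j(x)\in t^{jm}\cT_\infty$ for all $j$, which gives the first claim. In each of the three degenerate cases $h_1(x)\theta(x)\in\uz\cA$. The second claim follows by induction, since $\uz\cA$ is a differential ideal.
\end{proof}

\subsection{The Bloch complexes}
For a field $K$ and $j\ge3$, let $B_j(K)$ be Goncharov's inductively defined group. It is generated by symbols $[x]_j$ with $x\in K^\times$. For $j\geq 2$ and a discrete valuation of $K$, there is a specialization map which sends $[x]_j$ to $[\bar x]_j$ if $x$ is a unit and to $0$ otherwise \cite[\S1]{G1}. Here $[1]_2:=0$.

Let $A$ be the local ring of $X$ at a generic point, with residue field $K$. As in Zagier's definition of the higher Bloch groups, we use the polylogarithm itself to specify the relations.

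\begin{definition}\label{Bj}
Put $\delta[x]_j:=[x]_{j-1}\otimes x$ for $j\ge3$, and let $\delta$ and $\psi_j$ vanish on $[1]_j$. Inductively, $B_j(A)$ is the quotient of $\Q[A^\flat\cup\{1\}]$ by the elements $\xi$ such that

(a) $\underline\xi=0$ in $B_j(K)$;

(b) $\delta\xi=0$ in $B_{j-1}(A)\otimes A^\times$, or in $\Lambda^2A^\times$ if $j=2$;

(c) $\psi_j(\xi)=0$ in the generic stalk of $\cA$.
\end{definition}

\begin{lemma}\label{split}
Given {\rm(b)}, condition {\rm(c)} is equivalent to the vanishing of all $\li^{(j)}_{m,r}(\xi)$ for one splitting $A\simeq K_m$.
\end{lemma}

\begin{proof}
By \eqref{dpsi}, $\psi_j(\xi)$ is a cocycle of $(\cI^j)^\circ$. Choose coordinates which are constant for the splitting. If the polylogarithms vanish, Lemmas \ref{F} and \ref{poin} give $\psi_j(\xi)=dh$ with $h$ divisible by $t^{jm}$. Since $\lambda_r\circ\psi_j=0$ for $r\ge jm$, we get $h=0$. The converse is clear.
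\end{proof}

By Theorem \ref{known}(i), $B_2(A)$ is therefore the usual Bloch group. Let $\cB_j$ be the subsheaf of the constant sheaf $B_j(A)$ generated by $[1]_j$ and the $[x]_j$ with $x$ and $1-x$ good. Let $\Gamma(X,n)$ be the complex
$$\cB_n\to\cB_{n-1}\otimes\cG\to\dots\to\cB_2\otimes\Lambda^{n-2}\cG\to\Lambda^n\cG$$
in degrees $[1,n]$. By \eqref{dpsi} and Lemma \ref{reg}, the formulas
$$\omega([x]_j\otimes g):=\psi_j(x)\wedge\theta(g),\qquad\omega(g):=\theta(g)$$
define a morphism of complexes $\omega:\Gamma(X,n)\to\cI^n$.

Let $z=0$ be a local equation of $D_a$. Put $sp[x]_j:=[x|_{D_a}]_j$ if $\ord x=0$, and $sp[x]_j:=0$ otherwise. For $g$ a wedge of good functions of order $0$, put
$$\res(\xi\otimes g\wedge z):=sp(\xi)\otimes g|_{D_a},\qquad\res(\xi\otimes g):=0.$$
We use the same rule on $\Lambda^n\cG$. For forms we normalize the residue by $\res(\eta\wedge d\log\uz)=\eta|_{\uz=0}$.

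\begin{proposition}\label{resprop}
These formulas define a morphism $\res:\Gamma(X,n)\to\Gamma(D_a,n-1)$ of degree $-1$, and $\res\circ\,\omega=\omega\circ\res$.
\end{proposition}

\begin{proof}
We check that $sp$ preserves the conditions of Definition \ref{Bj}. For (a) this is Goncharov's specialization. For (b) we use induction on $j$: the map $\delta$ commutes with $sp$ if $\cG$ is specialized by $uz^b\mapsto u|_{D_a}$. For (c), the form $\psi_j(x)$ has no pole along $\uz=0$ and restricts there to $\psi_j(sp[x])$. This follows from functoriality if $x$ and $1-x$ have order $0$, and from Lemma \ref{reg} otherwise. That $\res$ commutes with $\delta$ is checked on symbols, as for fields. Finally, $\theta(f)-\ord(f)\,d\log\uz$ has no pole along $\uz=0$, which gives the last assertion.
\end{proof}

Residues along different components anticommute. We let $\Gamma_B(X,D,n)$ be the total complex with terms $\Gamma(D_I,n-|I|)[-2|I|]$, where $D_\emptyset=X$. Its hypercohomology is $\rH^q_B(X,D,\Q(n))$. The groups $B_j(K)$ give a similar complex for $(\uX,\underline D)$, and $\Gamma_B(X,D,n)^\circ$ is the kernel of the reduction map to it.

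\subsection{Cohomology sheaves}

\begin{theorem}\label{local}
Let $D=\emptyset$. The map $\omega:\Gamma(X,n)^\circ\to(\cI^n)^\circ$ is surjective on $\cH^i$ for all $i$, and bijective for $i\in\{1,n-1,n\}$. In particular it is a quasi-isomorphism if $n\le3$.
\end{theorem}

\begin{proof}
Use coordinates to write a local ring of $X$ as $R_m$. Lemmas \ref{F} and \ref{poin} describe the target. The case $i=n$ is Theorem \ref{known}(ii), and injectivity for $i=1$ is Lemma \ref{split}. The stalk of $\cH^{n-1}(\Gamma(X,n)^\circ)$ is a quotient of $\rH^{n-1}(R_m,\Q(n))^\circ$ through which the $L_{m,r}$ factor. So the case $i=n-1$ is Theorem \ref{C}.

It remains to prove surjectivity for $j:=n-i+1\ge2$. Let $s\in\Q^\flat$, $u\in R$ and $x_\nu:=se^{\nu ut}$. We claim that $[x_\nu]_j$ is a polynomial in $\nu\in\Q$ of degree $<jm$. Indeed, $\delta[x_\nu]_j$ is a polynomial of degree $\le(j-1)m$. This is clear for $j=2$, and follows by induction for $j>2$. The reduction of $[x_\nu]_j$ is constant, and its polylogarithms are given by \eqref{value}. These data determine it by Lemma \ref{split}, which proves the claim.

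For $(j-1)m<r<jm$, let $\xi$ be the coefficient of $\nu^r$. Then $\underline\xi=0$ and $\delta\xi=0$. For $g\in\Lambda^{i-1}R^\times$, the cocycle $\xi\otimes g$ maps to $\pm c_{r-j+1}(s)u^r\,d\log g/(r-1)!$ in the $r$-th summand and to $0$ in the others. Choose $s$ with $c_{r-j+1}(s)\ne0$ and apply Lemma \ref{span}.
\end{proof}

\section{Construction of $\rho$ and regulators on varieties}

\subsection{The regulator}
Let $X$ be projective, $1\le i\le w$ and $(w-i)m<r<(w-i+1)m$. Filter the logarithmic forms on $T$ by the ideals ${\rm Fil}^b$ generated by $\Omega^b_k$. The graded pieces are $\Omega^b_k\otimes_k\Omega^\bullet_{T/k}(\log)[-b]$.

Let $\eta\in\mathfrak a^w$. It is a sum of terms in $t^{am}(dt)^\epsilon\,\Omega^b_k\wedge\cA$ with $a+\epsilon+b\ge w$ and $\epsilon\le1$. Only terms with $a\le w-i$ contribute in $\star$-weight $r$. Hence $\lambda_r(\eta)\in{\rm Fil}^{i-1}$ and $t_r(\eta)\in{\rm Fil}^i$. By \eqref{dl}, $\lambda_r$ induces a morphism of complexes
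$$\bar\lambda_r:\mathfrak a^w\to\Omega^{i-1}_k\otimes_k\Omega^\bullet_{T/k}(\log)[-i],$$
which commutes with residues.

In $\Gamma_B(X,D,d+w)$, the weight on each stratum exceeds its dimension by $w$. By Lemma \ref{rank}, $\bar\lambda_r\circ\omega$ is therefore defined on every stratum. By Proposition \ref{resprop} we obtain a morphism
\begin{equation}\label{mor}
\Gamma_B(X,D,d+w)\to\Omega^{i-1}_k\otimes_k\mathcal D[-i],
\end{equation}
where $\mathcal D$ is the total complex with terms $\Omega^\bullet_{T_I/k}(\log)[-2|I|]$. The residue sequences
$$0\to\Omega^q_{T/k}\to\Omega^q_{T/k}(\log)\to\bigoplus_{|I|=1}\Omega^{q-1}_{T_I/k}(\log)\to\bigoplus_{|I|=2}\Omega^{q-2}_{T_I/k}(\log)\to\cdots$$
are exact, and $T$ is locally an affine space over $\uX$. So $\Omega^\bullet_{\uX/k}\to\mathcal D$ is a quasi-isomorphism.

\begin{definition}
The regulator $\rho_{m,r}$ is the composition
$$\rH^{2d+i}_B(X,D,\Q(d+w))\to\Omega^{i-1}_k\otimes_k\rH^{2d}_{dR}(\uX/k)\to\Omega^{i-1}_k$$
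of the map induced by \eqref{mor} and the trace. For curves we fix the sign of the trace by \eqref{trace} below.
\end{definition}

This involves no choices, and it is compatible with enlarging $D$. The substitution $t\mapsto\nu t$ commutes with $\omega$ and multiplies $\lambda_r$ by $\nu^r$. So $\rho_{m,r}$ has $\star$-weight $r$.

\begin{proposition}\label{surj}
The map $\bigoplus_r\rho_{m,r}$ is surjective on the infinitesimal part.
\end{proposition}

\begin{proof}
We may assume that $D=\emptyset$. Let $L$ be ample on $X$, and let $c\in\rH^d(\uX,\Lambda^d\cO_X^\times)$ be the $d$-th power of its class. For a cocycle $\xi$ of degree $i$ in $\Gamma(\operatorname{Spec}k_m,w)^\circ$, right multiplication gives a class $\xi\cdot c\in\rH_B^{2d+i}(X,\Q(d+w))^\circ$. Multiplication by the closed form $\omega(\xi)$ maps $\cA$ into $\mathfrak a^w$. Since $\cA^\circ$ is contractible, $\theta(c)$ is cohomologous in $\cA$ to $d\log\underline c$. Therefore
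\begin{equation}\label{proj}
\rho_{m,r}(\xi\cdot c)=\pm\deg(\underline L^d)\,\lambda_r(\omega(\xi)).
\end{equation}
Now apply Theorem \ref{local} to $\operatorname{Spec}k_m$.
\end{proof}

\begin{corollary}\label{chow}
Suppose that $d=1$ or $m=2$, and let $n>2d$ and $dm<r<(d+1)m$. Then the regulator on $\rH^n_B(X,D,\Q(n))$ extends canonically to the quotient of $\Gamma_B(X,D,n)$ by its terms of degree $>n$. In particular it defines an infinitesimal Chow polylogarithm $\rH^0(\uX,\Lambda^n\cG)\to\Omega^{n-2d-1}_k$.
\end{corollary}

\begin{proof}
Here $i=n-2d$. A term of total degree $>n$ lives on a stratum of dimension $e<d$. It is sent to relative forms of degree $>2e$, which are pulled back from a smooth $k$-scheme of dimension $me$. In both cases $me=2e$, so \eqref{mor} kills the term.
\end{proof}

\subsection{Regulators on curves}
Let $(d,w,i)=(1,2,1)$ and $X=C$. We recall the formula of \cite[\S7.1]{U}. A cocycle on a finite cover $\{U_j\}$ consists of $\gamma_j\in\Lambda^3\cG$, $\varepsilon_{j,c}\in B_2(k(c)_m)$ and $\beta_{jl}\in\cB_2\otimes\cG$. The $\beta_{jl}$ form a \v Cech cocycle, with $\delta\beta_{jl}=\gamma_l-\gamma_j$ and $\res_c\beta_{jl}=\varepsilon_{l,c}-\varepsilon_{j,c}$. Fix an index $0$, and for each closed point $c$ fix $j_c$ with $c\in U_{j_c}$. Put $\gamma_c:=\gamma_{j_c}$, $\varepsilon_c:=\varepsilon_{j_c,c}$ and $\beta_c:=\beta_{j_c0}$. \"Unver's regulator is
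\begin{equation}\label{unver}
\sum_c{\rm Tr}_{k(c)/k}\Big(\ell_{m,r}(\res\hat\gamma_c)-\li_{m,r}(\varepsilon_c)+\res_c\Omega_{m,r}(\hat\gamma_0-\delta\hat\beta_c-\hat\gamma_c)\Big).
\end{equation}
Here $\hat\gamma_0$ and $\hat\beta_c$ are arbitrary liftings to a smooth $k_\infty$-lifting $\hat A$ of the generic local ring $A$, and $\hat\gamma_c$ is a good lifting at $c$. The lifted rings are identified compatibly with their reductions modulo $t^m$, and are then split. The sum does not depend on these choices. The first map is $\ell_{m,r}=\sum_{1\le l\le r-m}l\,\ell_{r-l}\wedge\ell_l$. By the explicit formula of \cite[\S5.2]{U},
$$\Omega_{m,r}(e^h\wedge f\wedge g)=\bar\lambda_r(h\,d\log f\wedge d\log g)\qquad(h\in t^mK_\infty).$$

\begin{proposition}\label{agree}
The sum \eqref{unver} is the value of the regulator of Corollary \ref{chow}.
\end{proposition}

\begin{proof}
For each $c$, let $\sigma_c$ be the section $v=0$ of $T$ given by a coordinate near $c$. We first describe the trace on $\mathcal D[-1]$, where the de Rham differential is $-d$. A \v Cech cocycle of degree $3$ includes closed $2$-forms $\Phi_j$, $1$-forms $\Psi_{jl}$, and functions $E_{j,c}$ on the fibres of $T$ over $\underline D$. Choose $\Theta$ on the generic fibre of $T$ with $d\Theta=\Phi_0$. We claim that the trace is
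\begin{equation}\label{trace}
\sum_c{\rm Tr}_{k(c)/k}\big(\sigma_c^*E_{j_c,c}+\res_c\sigma_c^*(\Psi_{j_c0}+\Theta)\big).
\end{equation}
The form $\Theta$ is unique up to an exact form and a rational form on $\uC$. By the residue theorem, \eqref{trace} does not depend on it. For a coboundary we have $\Phi_j=-d\alpha_j$ and $E_{j,c}=\res_c\alpha_j$, while $\Psi_{jl}-\alpha_l+\alpha_j$ is exact. Taking $\Theta=-\alpha_0$ makes every term vanish. On \v Cech cocycles with values in $\Omega^1_{\uC/k}$, which represent all classes, \eqref{trace} is the usual trace. This proves the claim.

In our case $E_{j_c,c}=-\li_{m,r}(\varepsilon_c)$, $\Psi_{j_c0}=\bar\lambda_r\omega(\beta_c)$ and $\Phi_0=\bar\lambda_r\omega(\gamma_0)$. Take $\hat A$ to be $t$-adically complete, and lift $\iota$ to a $k_\infty$-homomorphism $\hat\iota:\hat A\to(\cT\otimes_{\cO_{\uC}} K)_\infty$. Let $\tau$ denote truncated lifting. We can write
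$$\hat\iota\hat\gamma_0-\tau\iota\gamma_0=\sum e^h\wedge f\wedge g,$$
where $t^m$ divides $h$, and $f$ and $g$ lift elements of $\iota(A^\times)$. Then $\Xi:=\sum h\,d\log f\wedge d\log g$ lies in $\cI^3\subseteq\mathfrak a^2$, and $d\Xi=\hat\iota(d\log\hat\gamma_0)-\omega(\gamma_0)$. The first term vanishes relative to $k$, since $\hat A$ has no non-zero continuous $3$-forms over $k$. So we may take $\Theta=\bar\lambda_r\Xi$.

To compute the term of \eqref{unver} at $c$, identify $\hat A$ with $K_\infty$ by $\sigma_c^*\hat\iota$. For the splitting $\sigma_c$, let $\hat\gamma_c:=\tau\gamma_c$, and obtain $\hat\beta_c$ by replacing each symbol $[x]\otimes g$ of $\beta_c$ with $[\tilde x]\otimes\tilde g$. Then $\hat\gamma_c$ is good. Also $\ell_{m,r}(\res\hat\gamma_c)=0$, since $\ell_l$ kills truncated liftings for $l\ge m$. As $\gamma_c=\gamma_0-\delta\beta_c$, we have
$$\hat\gamma_0-\delta\hat\beta_c-\hat\gamma_c=(\hat\gamma_0-\tau\gamma_0)+(\tau\delta\beta_c-\delta\hat\beta_c).$$
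The map $\Omega_{m,r}$ sends the first bracket to $\sigma_c^*\Theta$. A symbol $[x]\otimes g$ contributes $e^{h_1(x)}\wedge\tilde x\wedge\tilde g$ to the second bracket. Since $r<2m$, this is sent to $\bar\lambda_r(\psi_2(x)\wedge\theta(g))$. So the second bracket is sent to $\sigma_c^*\Psi_{j_c0}$, and \eqref{unver} agrees with \eqref{trace} term by term.
\end{proof}

Propositions \ref{surj} and \ref{agree} prove Theorem \ref{A}. The description of the target as a $K$-group follows from Lemma \ref{F} and \eqref{K} below.

\begin{remark}\label{b3}
In \cite{U} the sheaf $B_2(\cO_C,\underline\cP)$ is given by generators and relations. It surjects onto $\varinjlim_{D\subset\cP}\cB_2$, and the kernel has zero generic stalk, hence zero $\rH^1$. So the full complex of \cite[\S7.1]{U}, with any sheaf of symbols $[x]_3$ in degree $1$, has third cohomology $\varinjlim_D\rH^3_B(C,D,\Q(3))$.

The term of degree $1$ is dropped in \cite{U}. The resulting group surjects onto ours, so this is harmless for constructing regulators. It is, however, a larger group in general. For example, let $m=2$ and let $C$ and $\cP$ be constant. Then $\li_{2,3}\otimes\ell_1$ splits off a summand $(\cO_{\uC}\otimes\cO_{\uC})[-2]$ of $\star$-weight $4$, which becomes a boundary in the full complex by \eqref{S}. The group $\rH^1(\uC,\cO_{\uC}\otimes\cO_{\uC})$ is the cokernel of $K\otimes K\to\bigoplus_x(K\otimes K)/(\cO_x\otimes\cO_x)$. Choose $c\ne c'$ and non-zero linear forms $\phi$ on $K/\cO_c$ and $\phi'$ on $K/\cO_{c'}$. Then $(\xi_x)\mapsto(\phi\otimes\phi')(\xi_c-\xi_{c'})$ is a non-zero linear form on this cokernel.
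\end{remark}

\section{Comparison with $K$-theory}

\subsection{Smooth schemes}
Let $X$ be quasi-projective and $D=\emptyset$. Embed $X$ as a closed subscheme of a smooth $k$-scheme $P$, and let $\hat P$ be the formal completion along $X$. Let $F^n\Omega^\bullet_{\hat P}$ be the $n$-th power of the kernel of $\Omega^\bullet_{\hat P}\to\cO_X$. We use the known isomorphism
\begin{equation}\label{K}
K_{2n-q}(X,\uX)^{(n)}\simeq\rH^q\big(\uX,\ker(F^n\Omega^\bullet_{\hat P}\to\Omega^{\ge n}_{\uX})\big).
\end{equation}
It combines two results. The first is Goodwillie's isomorphism of relative $K$-theory with relative negative cyclic homology \cite{Go}, which respects the Adams operations \cite{Ca2,CHW}. The second is the description of the weight $n$ part of the latter by the Hodge filtration on derived de Rham cohomology. For a local complete intersection such as $X$, that filtration is computed by $F^n\Omega^\bullet_{\hat P}$; see \cite{FT}, \cite[VIII.2]{Il} and \cite[\S4]{EM}.

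\begin{lemma}\label{IK}
There is a canonical isomorphism $\rH^q(\uX,(\cI^n)^\circ)\simeq K_{2n-q}(X,\uX)^{(n)}$.
\end{lemma}

\begin{proof}
Let $Y:=T\times_k\operatorname{Spec}k_m$. By the proof of Lemma \ref{poin}, $\iota$ makes $Y$ locally an affine space over $X$. Consider the three closed immersions
$$Y\subset T\times\mathbb A^1,\qquad Y\subset T\times\mathbb A^1\times P,\qquad X\subset P.$$
For each of them, written $Y'\subset P'$, take the $n$-th power of the kernel of $\Omega^\bullet_{\hat P'}\to\Omega^\bullet_{Y'/X}$. The first complex is $\cI^n$ and the last is $F^n\Omega^\bullet_{\hat P}$. Both map to the middle one. We claim that these two maps are quasi-isomorphisms.

Locally, split $X$ and put $\tilde X:=\operatorname{Spf}\cO_{\uX}[[t]]$. Lift a section of $Y\to X$ to a map from $\tilde X$ to the middle completion. This gives compatible maps from $\tilde X$ to all three. By formal smoothness, each $\hat P'$ is the completion of a vector bundle over some $\tilde X\times\mathbb A^N$ along its zero section. The identification can be chosen so that $Y'=X\times\mathbb A^N$ and $\tilde X$ is embedded at the origin. Contracting first the vector bundle and then $\mathbb A^N$ gives homotopies which preserve the powers of our ideal. So all three complexes restrict quasi-isomorphically to $F^n(\cO_{\uX})$, and the claim follows.

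The construction is compatible with the corresponding complexes for $T\to\uX$, which are quasi-isomorphic to $\Omega^{\ge n}_{\uX}$. Taking kernels and using \eqref{K} gives the isomorphism. Two choices of $P$ are compared through their product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(i)}]
The map is induced by $\omega$ and Lemma \ref{IK}. For $n\le3$ apply Theorem \ref{local}. In general, $\uX$ has Zariski cohomological dimension at most $d$. So hypercohomology in degrees $q\ge n+d-1$ depends only on the truncation $\tau_{\ge n-1}$. On this truncation $\omega$ is a quasi-isomorphism, again by Theorem \ref{local}.
\end{proof}

\subsection{Curves}
Write $\cH^q_D$ for the cohomology sheaves of $\Gamma_B(C,D,n)^\circ$. On a curve we have the exact sequence
\begin{equation}\label{ses}
0\to\rH^1(\uC,\cH^{n-1}_D)\to\rH^n_B(C,D,\Q(n))^\circ\to\rH^0(\uC,\cH^n_D)\to0.
\end{equation}

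\begin{proof}[Proof of Theorem \ref{B}{\rm(ii)}]
By (i), it suffices to compare the outer terms of \eqref{ses} for $\emptyset$ and for $D$. The sheaves agree away from $\underline D$. At $c\in\underline D$, split the local ring as $R_m$, with an equation $z$ of $D$ constant. By Theorem \ref{local}, the stalks of $\cH^n_\emptyset$ and $\cH^{n-1}_\emptyset$ embed in the generic stalks. So they embed in the stalks of $\cH^n_D$ and $\cH^{n-1}_D$.

We show that $\cH^n_\emptyset\to\cH^n_D$ is surjective. Because of the splitting, we may do this before passing to infinitesimal parts. The residue on $\cB_2\otimes\Lambda^{n-2}\cG$ is surjective, so every class is represented by some $\gamma\in\Lambda^n\cG$ with $\res\gamma=0$. Modulo $\Lambda^nR_m^\times$, such a $\gamma$ is a sum of terms $f\wedge z\wedge g$ with $f\in1+zR_m$ and $g\in\Lambda^{n-2}R_m^\times$. The group $1+zR_m$ is generated by the $1-zu$ with $u$ a unit. The symbol $[zu]\otimes g$ has residue $0$, and its boundary is $(1-zu)\wedge z\wedge g$ modulo $\Lambda^nR_m^\times$. Hence $\cH^n_\emptyset=\cH^n_D$.

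Next let $\gamma\in\cB_2\otimes\Lambda^{n-2}\cG$ be the component on $C$ of a cocycle of degree $n-1$. By Lemma \ref{reg}, the forms $L_{m,r}(\gamma)\in\Omega^{n-2}_K$ have at most logarithmic poles at $c$. Their residues vanish by Proposition \ref{resprop}, because $\res\gamma$ is a boundary. So they lie in $\Omega^{n-2}_R$. Thus $\cH^{n-1}_D$ and $\cH^{n-1}_\emptyset$ have the same image in the generic stalk. The first is therefore the direct sum of the second and a sheaf supported on $\underline D$, and they have the same $\rH^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(iii)}]
By the preceding proof we may take $D=\emptyset$. By Theorem \ref{local} and Lemma \ref{poin}, $\cH^2_\emptyset$ is a successive extension of $m-1$ copies of $\Omega^1_{\uC}$, and $\cH^3_\emptyset$ of $m-1$ copies of $\Omega^2_{\uC}$. The exact sequence
$$0\to\Omega^2_k\otimes_k\cO_{\uC}\to\Omega^2_{\uC}\to\Omega^1_k\otimes_k\Omega^1_{\uC/k}\to0$$
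shows that the condition in the theorem is equivalent to $\rH^0(\uC,\Omega^2_{\uC})=0$.

Let $c$ be the class of an ample line bundle. Let $S$ be the group of classes $\xi\cdot c$ with $\xi\in B_2(k_m)^\circ$ and $\delta\xi=0$. It lies in $\rH^1(\uC,\cH^2_\emptyset)$. By \eqref{proj} and Theorem \ref{known}(i), the regulators map $S$ isomorphically onto $k^{\oplus(m-1)}$. So they are injective if and only if $S$ is the whole group.

If $\rH^0(\uC,\Omega^2_{\uC})\ne0$, then $\rH^0(\uC,\cH^3_\emptyset)\ne0$, and $S$ is a proper subgroup by \eqref{ses}. Otherwise the last term of \eqref{ses} vanishes, and so does $\Omega^1_k\otimes_k\rH^1(\uC,\cO_{\uC})$. Hence $\rH^1(\uC,\Omega^1_{\uC})=k\cdot d\log\underline c$. If $\xi$ has $\star$-weight $r$, then $\xi\cdot c$ comes from the $r$-th step of the filtration of $\cH^2_\emptyset$. Its image in $\rH^1$ of the $r$-th graded piece is $\pm\li_{m,r}(\xi)\,d\log\underline c$, and these images fill that group. So $S=\rH^1(\uC,\cH^2_\emptyset)$, which is the whole group.
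\end{proof}

\end{document}
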